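\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}
\newcommand{\App}{A^{\perp\perp}}
\newcommand{\SA}{\mathfrak{S}_A}
\newcommand{\cA}{\mathfrak{c}_A}
\newcommand{\ol}{\overline}

\begin{document}

\title[Blackadar equivalence in operator algebras]{Blackadar equivalence
in operator algebras: a short proof of a theorem of Blecher and Neal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher and Neal characterized Blackadar equivalence in a general
operator algebra by means of module isomorphisms, support projections,
and hereditary bimodules. We give an elementary and self-contained proof
of their theorem, based on one resolvent identity and weak* compactness.
The proof also shows that the module isomorphism need only be assumed
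isometric.
\end{abstract}

\maketitle

\section{Introduction and notation}

By work of Lin \cite{Lin} and of Ortega, R{\o}rdam, and Thiel
\cite[Proposition 4.3]{ORT}, Blackadar equivalence of two positive
elements of a $C^*$-algebra can be read off from the right ideals they
generate, or from their support projections. Blecher and Neal \cite{BN}
extended this to a cone $\cA$ in an arbitrary operator algebra $A$. Their
main theorem \cite[Theorem 5.1]{BN} says that $a,b\in\cA$ are Blackadar
equivalent iff $\ol{aA}$ and $\ol{bA}$ are completely isometrically
isomorphic modules, iff the supports of $a$ and $b$ are Peligrad-Zsid\'o
equivalent relative to $A$, iff $\ol{aAb}$ is a principal hereditary
$\ol{aAa}$-$\ol{bAb}$-bimodule. We reprove this result, with all six of
its conditions, as Theorem \ref{main}.

The proof in \cite{BN} is the only one we know of. Given a module
isomorphism $\Phi$, it obtains a companion isomorphism of left ideals
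from the theory of rigged modules \cite{B1}. It then passes to
$C^*$-modules by a module Haagerup tensor product, and recovers a partial
isometry from the images of $a^{1/2}$. The other implications draw on the
theories of open tripotents \cite{BN0} and hereditary subalgebras
\cite{BHN}, and on a lemma of Peligrad and Zsid\'o \cite{PZ}.

Our proof uses none of these results, and no roots of nonselfadjoint
elements. We find the partial isometry first. Both $\Phi$ and $\Phi^{-1}$
are left multiplications by contractions in the bidual, and mutually
inverse contractions are adjoints of each other (Lemma \ref{crit}). A
one-line limit then shows that this partial isometry acts on the left
ideals as well (Lemma \ref{sides}). The same two lemmas handle hereditary
bimodules. An appendix, not needed for Theorem \ref{main}, proves that
the various descriptions of Pedersen equivalence in
\cite[Theorem 2.2]{BN} agree.

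The ingredients have precedents. Writing a module map as a multiplication
in the bidual is a standard device; compare the Banach-Stone theorems for
one-sided ideals in \cite[Section 3]{B2}, and Frank's multiplier proof
\cite{Fr} of Lance's theorem \cite{La}. Our approximate identity consists
of $\mathfrak F$-transforms in the sense of \cite[Section 2.2]{BR2}. Its
behavior under adjoints is a case of \cite[Lemma 2.1.6]{BLM}, which is
used in \cite{BHN} to relate right and left ideals. The constructions that
start from a given partial isometry are those of
\cite[Proposition 3.3]{ORT} and \cite[Propositions 3.9 and 4.1]{BN}.
Whatever we need from these sources is proved below.

Throughout, $A$ is a closed subalgebra of a $C^*$-algebra $B$; it need not
have an approximate identity. We regard $M=B^{**}$ as a von Neumann
algebra on a Hilbert space $H$, with identity $1$. The weak* closure
$\App$ of $A$ is a subalgebra of $M$, identified with $A^{**}$, and we put
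$\Delta=\{v\in M: v,v^*\in\App\}$. By the Hahn-Banach theorem, every norm
closed subspace of $B$ is relatively weak* closed in $B$. In particular
\[ B\cap\App=A. \]
We write ${\rm oa}(a)$ for the closed algebra generated by $a$, and $A_a$
for $\ol{aAa}$. `Contractive approximate identity' is shortened to cai.

As in \cite{BN}, $\SA$ may denote either $\{a\in A:\|1-2a\|\le1\}$ or
$\{a\in A:\|a\|\le 1,\ \|1-a\|\le1\}$, and $\cA=\mathbb R^+\SA$. Both sets
are convex and contain $0$. Every $a\in\cA$ is {\em accretive}, that is,
$a+a^*\ge0$, because $\|1-x\|\le1$ means that $x+x^*\ge x^*x$. The
{\em support} $p_a\in M$ of $a$ is the projection onto $\ol{aH}$.

We begin with two standard facts.

\begin{lemma}\label{ai}
Let $a\in A$ be accretive, and put $p=p_a$ and $e_n=na(1+na)^{-1}$.
\begin{enumerate}
\item The $e_n$ are contractions in ${\rm oa}(a)$, and $e_na\to a$ and
$e_na^*\to a^*$ in norm.
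\item $p$ is also the right support of $a$, and $e_n\to p$ weak*.
\item $\ol{aA}=pM\cap A$, and $e_nx\to x$ in norm on this space. Likewise
$\ol{Aa}=Mp\cap A$, and there $xe_n\to x$. If $b\in A$ is also accretive,
then $\ol{aAb}=pMp_b\cap A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) \ The spectrum of $a$ lies in the closed right half plane, so
$r=(1+na)^{-1}$ exists and is a norm limit of polynomials in $a$. Thus
$e_n=nar=1-r$ lies in ${\rm oa}(a)$. We have
\[ r+r^*-2r^*r=n\,r^*(a+a^*)r\ge0. \]
This says that $\|1-2r\|\le1$, so $\|e_n\|\le1$ and
$\|a-e_na\|=\|ar\|\le 1/n$. Multiplying the displayed inequality by $a$
on the left and $a^*$ on the right gives
\[ \|a^*-e_na^*\|^2=\|ar^*ra^*\|\le\|ara^*\|\le\|a\|/n. \]

(2) \ By (1), $a^*H\subset\ol{aH}$. The same applies to the accretive
element $a^*$ of $B$, so $\ol{a^*H}=pH$. The contractions $e_n$ tend to
the identity on $aH$ and vanish on $\ker a=(1-p)H$. Hence $e_n\to p$
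strongly, and so weak*.

(3) \ Clearly $\ol{aA}\subset pM\cap A$. If $x=px\in A$, then $x$ is the
weak* limit of the elements $e_nx=a(nrx)\in aA$, so $x\in\ol{aA}$. By
(1), $e_nx\to x$ in norm on $\ol{aA}$. The other side is symmetric.
Finally, let $(f_n)$ be the sequence belonging to $b$. Each
$x\in pMp_b\cap A$ is the norm limit of $e_nxf_n\in aAb$, and the reverse
inclusion is clear.
\end{proof}

We shall often cancel $a$: for $z\in M$, $za=0$ implies $zp_a=0$, and
$az=0$ implies $p_az=0$.

\begin{lemma}\label{adj}
Let $v,w\in M$ be contractions and $p$ a projection, with $v=vp$, $w=pw$
and $wv=p$. Then $w=v^*$.
\end{lemma}

\begin{proof}
Since $v^*v\le p$ and $ww^*\le p$, we have
$(v-w^*)^*(v-w^*)=v^*v+ww^*-2p\le0$.
\end{proof}

From now on $a,b\in\cA$, $p=p_a$ and $q=p_b$, and $(e_n)$ and $(f_n)$ are
the sequences which Lemma \ref{ai} attaches to $a$ and $b$.

\section{Partial isometries and Peligrad-Zsid\'o equivalence}

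Call $v\in M$ a {\em link from $a$ to $b$} if
\[ v^*v=p,\qquad vv^*=q,\qquad va\in A,\qquad v^*b\in A. \]
Then $v^*$ is a link from $b$ to $a$. This is a single-element form of
the condition in \cite[Lemma 3.2]{BN}. Although only left multiplication
appears in it, right multiplication is controlled too.

\begin{lemma}\label{sides}
If $v=vp\in M$ and $va\in A$, then $v\in\App$ and $av^*\in B$.
Consequently, a link $v$ from $a$ to $b$ lies in $\Delta$, and the maps
\begin{equation}\label{maps}
\ol{aA}\to\ol{bA},\ \ x\mapsto vx,\qquad\qquad
\ol{Aa}\to\ol{Ab},\ \ x\mapsto xv^*
\end{equation}
are bijections, with inverses $y\mapsto v^*y$ and $y\mapsto yv$.
\end{lemma}

\begin{proof}
Since $e_n\in{\rm oa}(a)$ we have $ve_n\in A$, and $ve_n\to v$ weak*.
Moreover
\[ B\ni a(ve_n)^*=(e_na^*)^*v^*\longrightarrow av^* \]
in norm. This proves the first assertion. If $v$ is a link, apply it to
$(v,a)$ and to $(v^*,b)$. We get $v\in\Delta$, and then
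$av^*,bv\in B\cap\App=A$. So all four maps take values in $A$, and by
Lemma \ref{ai} (3) in the stated ideals. They are inverse in pairs since
$v^*v=p$ and $vv^*=q$.
\end{proof}

\begin{lemma}\label{crit}
Suppose that $v,w\in M$ are contractions with
\[ va\in\ol{bA},\qquad wb\in\ol{aA},\qquad wva=a,\qquad vwb=b. \]
Then $vp$ is a link from $a$ to $b$.
\end{lemma}

\begin{proof}
Cancelling $a$ in $qva=va$ and $wva=a$ gives $qvp=vp$ and $wvp=p$. Hence
$(wq)(vp)=p$. In the same way $pwq=wq$ and $(vp)(wq)=q$. By Lemma
\ref{adj}, $wq=(vp)^*$. Finally $(vp)a=va$ and $(wq)b=wb$ lie in $A$.
\end{proof}

Let $v\in M$ satisfy $v^*v=p$ and $vv^*=q$. Its Peirce space $qMp$ carries
the $C^*$-algebra structure transported from $pMp$ by $h\mapsto vh$. In
\cite{BN0}, $v$ is called {\em open} if it is the weak* limit of an
increasing net of positive elements of this algebra which belong to $B$.
In other words, there is a net with
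\[ 0\le h_t\uparrow p\quad\text{and}\quad vh_t\in B. \]
Following \cite[Section 3]{BN}, we write $p\sim_{PZ,A}q$ if there is an
open $v\in\Delta$ with $v^*v=p$ and $vv^*=q$.

\begin{proposition}\label{open}
Let $v\in M$ satisfy $v^*v=p$ and $vv^*=q$. Then $v$ is a link from $a$
to $b$ iff $v$ is open and lies in $\Delta$.
\end{proposition}

\begin{proof}
($\Rightarrow$) \ We know that $v\in\Delta$. The elements
$h_n=naa^*(1+naa^*)^{-1}$ increase to $p$, and $vh_n\in vaB\subset B$.

($\Leftarrow$) \ With $h_t$ as above, $h_t=|vh_t|\in B$. The norm closed
subspace $\{z\in B:vz\in B\}$ contains each $h_ta$, hence also their weak*
limit $a$. Thus $va\in B\cap\App=A$. The net $(vh_tv^*)$ shows that $v^*$
is open too, since $v^*(vh_tv^*)=(vh_t)^*\in B$. So the same argument
gives $v^*b\in A$.
\end{proof}

\begin{xrem}
A link also satisfies the original conditions of \cite{PZ}, namely
$v(pMp\cap B)\subset B$ and $v^*(qMq\cap B)\subset B$. This is immediate
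from Lemma \ref{ai} (3) with $B$ in place of $A$.
\end{xrem}

\section{Blackadar equivalence}

We recall the remaining definitions from \cite{BN}. One writes $a\cong b$
if $p_a=p_b$. {\em Pedersen equivalence}, $a\sim_Ab$, means that there is
a $v\in M$ with
\begin{equation}\label{ped}
v^*v=p,\qquad vv^*=q,\qquad va,\ av^*\in A,\qquad b=vav^*.
\end{equation}
(For the other forms of this definition see the Appendix.) As $b=vav^*$
gives $v^*b=av^*$, this says just that $b=vav^*$ for some link $v$ from
$a$ to $b$. So the relation is symmetric, and is unaffected if $a$ and $b$
are multiplied by the same positive scalar. {\em Blackadar equivalence},
$a\sim_sb$, means that $a\cong a'\sim_Ab'\cong b$ for some $a',b'\in\SA$.

A closed subalgebra $\mathcal L$ of $M_2(A)$ is {\em hereditary} if it has
a cai and $\mathcal LM_2(A)\mathcal L\subset\mathcal L$. The space
$\ol{aAb}$ is a {\em principal hereditary $A_a$-$A_b$-bimodule} if there
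are a hereditary subalgebra of the form
\[ \mathcal L=\begin{bmatrix}A_a&\ol{aAb}\\ Y&A_b\end{bmatrix}
\subset M_2(A), \]
an operator algebra $C$ with a cai, and a completely isometric algebra
isomorphism $\rho:M_2(C)\to\mathcal L$ which maps each of the four corners
onto the corresponding corner.

Conditions (i)--(vi) below are those of \cite[Theorem 5.1]{BN}; we have
added (ii)$'$ and (vii).

\begin{theorem}\label{main}
For $a,b\in\cA$ the following are equivalent:
\begin{enumerate}
\item[(i)] $a\sim_sb$.
\item[(ii)] There is a completely isometric right $A$-module map of
$\ol{aA}$ onto $\ol{bA}$.
\item[(ii)$'$] There is an isometric right $A$-module map of $\ol{aA}$
onto $\ol{bA}$.
\item[(iii)] $p_a\sim_{PZ,A}p_b$.
\item[(iv)] $a\sim_Ab'\cong b$ for some $b'\in\cA$.
\item[(v)] $a\cong a'\sim_Ab$ for some $a'\in\cA$.
\item[(vi)] $\ol{aAb}$ is a principal hereditary $A_a$-$A_b$-bimodule.
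\item[(vii)] There is a link from $a$ to $b$.
\end{enumerate}
\end{theorem}

\begin{proof}
(iii) $\Leftrightarrow$ (vii) \ This is Proposition \ref{open}.

(vii) $\Rightarrow$ (ii) $\Rightarrow$ (ii)$'$ \ The first map in
\eqref{maps} and its inverse are left multiplications by contractions,
hence completely contractive module maps. The second implication is
trivial.

(ii)$'$ $\Rightarrow$ (vii) \ Let $\Phi$ be the given map, and $v$ a weak*
cluster point of the contractions $\Phi(e_n)$. For $x\in\ol{aA}$,
\[ \Phi(x)=\lim_n\Phi(e_nx)=\lim_n\Phi(e_n)x=vx. \]
Likewise $\Phi^{-1}$ is left multiplication by a contraction $w\in M$.
Since $a\in\ol{aA}$ and $b\in\ol{bA}$, Lemma \ref{crit} applies.

(vii) $\Rightarrow$ (iv), (v) \ Let $v$ be a link, and put $b'=vav^*$. By
\eqref{maps}, $av^*\in pM\cap A=\ol{aA}$, and then $b'\in A$. We have
$\|b'\|=\|a\|$, and for scalars $\lambda$,
\[ 1-\lambda b'=v(1-\lambda a)v^*+(1-q), \]
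where the summands act on orthogonal subspaces. So $tb'\in\SA$ whenever
$ta\in\SA$, and hence $b'\in\cA$. Also $\ol{b'H}=v\,\ol{aH}=qH$. Thus
$b'\cong b$, and $a\sim_Ab'$ by \eqref{ped}. Using $v^*$ in place of $v$
gives (v).

(iv) or (v) $\Rightarrow$ (i) \ Multiply the Pedersen equivalent pair by a
positive scalar small enough to bring both elements into $\SA$.

(i) $\Rightarrow$ (ii) \ If $a\cong a'\sim_Ab'\cong b$, then (vii), and so
(ii), holds for $a'$ and $b'$. By Lemma \ref{ai} (3), $\ol{a'A}=\ol{aA}$
and $\ol{b'A}=\ol{bA}$.

(vii) $\Rightarrow$ (vi) \ Put $P=p\oplus q$ and
$\mathcal L=PM_2(M)P\cap M_2(A)$. By Lemma \ref{ai} (3), $\mathcal L$ has
the required corners, with $Y=\ol{bAa}$, and has the cai
$(e_n\oplus f_n)$. It is therefore hereditary. Also $C=A_a$ has the cai
$(e_n)$. If $v$ is a link, then conjugation by $p\oplus v$,
\[ \begin{bmatrix}z_{11}&z_{12}\\ z_{21}&z_{22}\end{bmatrix}\longmapsto
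\begin{bmatrix}z_{11}&z_{12}v^*\\ vz_{21}&vz_{22}v^*\end{bmatrix}, \]
is a $*$-isomorphism of $M_2(pMp)$ onto $PM_2(M)P$. By Lemma \ref{sides},
both it and its inverse take matrices over $A$ to matrices over $A$. Its
restriction to $M_2(C)$ is the required $\rho$.

(vi) $\Rightarrow$ (vii) \ The corners $\rho_{ij}:C\to A$ of $\rho$ are
isometries with $\rho_{ij}(s)\rho_{jk}(s')=\rho_{ik}(ss')$. Let $(u_t)$ be
a cai for $C$, and let $v$ and $w$ be weak* cluster points of
$(\rho_{21}(u_t))$ and $(\rho_{12}(u_t))$. These are contractions, and
\[ v\rho_{1k}(s)=\rho_{2k}(s),\qquad w\rho_{2k}(s)=\rho_{1k}(s)
\qquad(s\in C,\ k=1,2). \]
Now $\rho_{12}(s)\in\ol{aA}$, and
$\rho_{21}(s)=\lim_t\rho_{22}(u_t)\rho_{21}(s)\in\ol{bA}$. Since
$a\in\rho_{11}(C)$ and $b\in\rho_{22}(C)$, Lemma \ref{crit} applies again.
\end{proof}

\begin{xrem}
(1) \ The proof shows that every surjective isometric module map
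$\ol{aA}\to\ol{bA}$ is left multiplication by a link, and so is completely
isometric. When $A$ is a $C^*$-algebra, the latter conclusion is a case of
Lance's theorem \cite{La}.

(2) \ The theorem and its proof remain valid if $\cA$ and $\SA$ are both
replaced by the cone of all accretive elements of $A$. The lemmas use only
accretivity, and $vav^*$ is accretive if $a$ is.
\end{xrem}

\section{Appendix: The other descriptions of Pedersen equivalence}

In \cite{BN}, condition \eqref{ped} is one of a list of conditions shown
there to be equivalent (Theorem 2.2). So that nothing depends on our
choice from the list, we prove that equivalence as well. The computations
are adapted from \cite{BN}. They are shortened by the lemmas above, and by
passing directly from (i) to (iv).

For $a\in\SA$ and $t>0$, define $a^t$ by applying the disk algebra
function $(1-z)^t$ to the contraction $1-a$, as in \cite[Section 2]{BR1}.
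By von Neumann's inequality, $a^t\in{\rm oa}(a)$, $a^sa^t=a^{s+t}$, and
$a^ta\to a$ as $t\to0$. Polynomial approximation shows that $va=bv$
implies $va^t=b^tv$. If $\|1-2a\|\le1$ then $\|a^t\|\le1$, since $a^t$ is
also the value of $((1-z)/2)^t$ at $1-2a$. Finally $c=a^{1/2}$ has left
and right support $p$, because $c\in{\rm oa}(a)$ and $c^2=a$. So $c$ may
be cancelled just as $a$ may.

By a {\em factorization} we mean a pair $x,y\in A$ with $a=xy$ and $b=yx$.

\begin{theorem}\label{pedthm}
Let $a,b\in\SA$, $c=a^{1/2}$ and $d=b^{1/2}$. The following conditions
other than {\rm (iii)} are equivalent. Condition {\rm (iii)} implies them,
and is equivalent to them if $\|1-2a\|\le1$.
\begin{enumerate}
\item[(i)] Some factorization has $|y|=|c|$.
\item[(ii)] Some factorization has $|y|=|c|$ and $x=xq$.
\item[(ii)$'$] Some factorization has $|y|=|c|$ and $|x^*|=|c^*|$.
\item[(ii)$''$] Some factorization has $|y|=|c|$, $|y^*|=|d^*|$,
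$|x|=|d|$ and $|x^*|=|c^*|$.
\item[(ii)$'''$] Some factorization has $x=cR$ and $y=Sc$, with $R,S$
contractions in $M$ (equivalently, in $\App$).
\item[(iii)] There are contractions $x_n,y_n\in A$ with $x_ny_n=a^{1/n}$
and $y_nx_n=b^{1/n}$ for all $n$, such that a subsequence of $(y_na)$
converges in norm.
\item[(iv)] Some $v\in M$ satisfies \eqref{ped}.
\item[(iv)$'$] Some $v\in\Delta$ satisfies $v^*v=p$, $va\in A$ and
$b=vav^*$.
\end{enumerate}
In this case $\|a\|=\|b\|$, and every $v$ as in {\rm (iv)} is open and
lies in $\Delta$. Each version of {\rm (ii)} is satisfied by exactly the
pairs $(x,y)=(cv^*,vc)$ with $v$ as in {\rm (iv)}, and these have
$x\in\ol{aAb}$ and $y\in\ol{bAa}$.
\end{theorem}

\begin{proof}
Suppose that $v$ satisfies (iv). Then $\|a\|=\|b\|$, and $v$ is a link, so
it is open and lies in $\Delta$. This gives (iv)$'$. Since $va=bv$, we have
$va^t=b^tv$ and $a^tv^*=v^*b^t$, and these lie in $A$ by \eqref{maps}. So
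\[ x=cv^*=v^*d,\qquad y=vc=dv \]
is a factorization satisfying (i) and every version of (ii), with $R=v^*$
and $S=v$ in $\App$. Lemma \ref{ai} (3) gives $x\in\ol{aAb}$ and
$y\in\ol{bAa}$. If $\|1-2a\|\le1$, then $x_n=a^{1/(2n)}v^*$ and
$y_n=va^{1/(2n)}$ satisfy (iii).

(i) $\Rightarrow$ (iv) \ By the polar decompositions of $y$ and $c$, we
have $y=vc$ for some $v\in M$ with $v^*v=p$. Cancelling $c$ in $xvc=c^2$
gives $xv=c$. Hence
\[ bv=yxv=yc=va, \]
and this element lies in $A$. It follows that $vH=\ol{vaH}\subset qH$,
while $bH\subset yH\subset vH$. So $vv^*=q$ and $b=bvv^*=vav^*$. Finally
$av^*=v^*b=v^*yx=cx\in A$. Note also that $xq=xvv^*=cv^*$, so a pair
satisfying (ii) equals $(cv^*,vc)$.

(ii)$''$ $\Rightarrow$ (ii)$'$ $\Rightarrow$ (ii)$'''$ $\Rightarrow$ (ii),
for a fixed pair, with $R,S\in M$. \ The first step is trivial, and the
second is polar decomposition. For the third, replace $R$ and $S$ by $pR$
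and $Sp$. Cancelling in $cRSc=c^2$ gives $RS=p$, so $R=S^*$ by Lemma
\ref{adj}. Thus $|y|=|c|$, and the previous paragraph applies with $v=S$.
It gives $xq=cS^*=x$.

(iv)$'$ $\Rightarrow$ (iv) \ By Lemma \ref{sides},
$av^*\in B\cap\App=A$. Also $\ol{bH}=v\,\ol{aH}=vH$, so $vv^*=q$.

(iii) $\Rightarrow$ (iv)$'$ \ We have
$y_na=y_n(x_ny_n)^n=(y_nx_n)^ny_n=by_n$. Pass to a subnet of the given
subsequence along which $x_n\to R$ and $y_n\to S$ weak*. Then $y_na\to Sa$
in norm, so $Sa\in A$. The product of a norm convergent net and a bounded
weak* convergent net converges weak* to the product of the limits. Hence
\[ RSa=\lim x_n(y_na)=\lim a^{1/n}a=a,\qquad
SaR=\lim(y_na)x_n=\lim bb^{1/n}=b. \]
The first equation gives $(pR)(Sp)=p$. By Lemma \ref{adj}, $v=Sp$
satisfies $v^*=pR$ and $v^*v=p$. Since $R,S,p\in\App$ we have $v\in\Delta$.
Finally $va=Sa\in A$ and $vav^*=SaR=b$.
\end{proof}

\begin{xrem}
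For the first choice of $\SA$ the proviso $\|1-2a\|\le1$ is automatic. For
the second choice (iii) does not follow from the other conditions,
contrary to the statement in \cite{BN}, because that set is not closed
under roots. Indeed, a matrix
$\left[\begin{smallmatrix}\lambda&\mu\\0&\lambda\end{smallmatrix}\right]$
is a contraction iff $|\mu|\le1-|\lambda|^2$. In $A=M_2$ take $a$ with
$\lambda=1/2$ and $\mu=3/4$, so that $a$ and $1-a$ are contractions. Then
$a^{1/2}$ has $\lambda=1/\sqrt2$ and $\mu=3\sqrt2/8>1/2$, so it is not a
contraction. Thus $a\sim_Aa$, but (iii) fails for $b=a$. This does not
affect Theorem \ref{main}, which holds for both choices.
\end{xrem}

\end{document}
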